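\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Free Divisors and Arrangements of Maximal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

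\begin{document}
\maketitle

\section{Introduction}

Let $f$ be a reduced homogeneous element of a polynomial ring $R$ over $\CC$. A polynomial vector field $\xi$ is {\em tangent\/} to $f$, or {\em logarithmic\/}, if $f$ divides $\xi(f)$. This happens precisely when $\xi$ is tangent to every irreducible factor of $f$. The logarithmic fields form a graded $R$-module $\Der(-\log f)$, where the degree of a field means the degree of its coefficients.

\begin{definition}
The polynomial $f$ defines a {\em free divisor\/} if $\Der(-\log f)$ has a basis over $R$. The degrees of the members of a homogeneous basis are the {\em exponents\/} of $f$.
\end{definition}

The notion is due to K.\,Saito, as is the standard test for it, which we need in its graded form.

\begin{proposition}[Saito's Criterion, \cite{saito}]\label{saito}
Let $R$ have $N$ variables. If $N$ homogeneous logarithmic fields are linearly independent over $R$ and their degrees add up to $\deg f$, then they form a basis of $\Der(-\log f)$. Conversely, the coefficient matrix of any basis has determinant $cf$ with $c\in\CC^*$.\eop
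\end{proposition}

One of the few classes of divisors for which freeness is completely understood is that of graphic arrangements. For a graph $G$, the product of the differences $t_i-t_j$ over the edges of $G$ is free if and only if $G$ is {\em chordal\/}, that is, has no induced cycle of length greater than three (Stanley; see \cite[Theorem 3.3]{er}). Yim \cite{yim} introduced a determinantal counterpart. He replaced the numbers $t_i$ by the columns $v_i$ of a generic $2\times n$ matrix, and considered
$$f_G=\prod_{ij\text{ an edge of }G}\det(v_i,v_j).$$
For a triangle this is one of the linear free divisors of Buchweitz and Mond \cite{bm}. Yim proved that $f_G$ is free when $G$ is complete with at least three vertices, and that $G$ must be chordal if $f_G$ is free. Chordality is not sufficient, as a single edge already shows, and the problem of deciding which graphs give free divisors was left open. Later work of Janasz \cite{janasz} studies the product of all maximal minors of larger matrices. Other free products of minors were obtained from solvable group actions by Damon and Pike \cite{dp}.

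Here we solve the problem for all graphs. We show in Theorem \ref{main} that $f_G$ is free if and only if $G$ is chordal, has no induced subgraph isomorphic to $K_6$ minus an edge, and each of its edges either lies in a triangle or joins a leaf to a vertex of a triangle. In the free case we construct a basis and read the exponents off the maximal cliques. No amount of connectivity up to four repairs the naive converse to Yim's theorem: for $4$-connected chordal graphs the projective dimension of $\Der(-\log f_G)$ is unbounded (Example \ref{pd}).

We then turn to larger matrices. Theorem \ref{cotwo} classifies the free products of maximal minors of an $(n-2)\times n$ matrix. For $3\le m\le n-3$ we do not have a classification for $m\times n$ matrices. We do prove, in Theorem \ref{ws}, that every maximal weakly separated collection of maximal minors defines a free divisor, which gives many examples in every size.

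\section{Arrangements of minors}\label{basics}

Let $R$ be the polynomial ring on the entries of a generic $m\times n$ matrix with columns $v_1,\dots,v_n$, where $m\ge2$, and put $U=\CC^m$. For an $m$-subset $I$ of $\{1,\dots,n\}$, let $\Delta_I$ be the corresponding maximal minor. For a nonempty set $H$ of such subsets we write
$$f_H=\prod_{I\in H}\Delta_I,\qquad \Der(H)=\Der(-\log f_H),$$
and call $H$ {\em free\/} if $f_H$ is. A column is {\em used\/} if its index belongs to some member of $H$.

A vector field is an $n$-tuple $\xi=(\xi_1,\dots,\xi_n)$ of elements of $R\otimes U$, with $\xi_i=\xi(v_i)$. Two kinds of fields are tangent to every minor. The {\em Euler field\/} $\ve_i$ has $i$-th component $v_i$ and all others zero. An $m\times m$ matrix $M$ with entries in $R$ defines the field $(Mv_1,\dots,Mv_n)$, which multiplies each minor by $\tr M$. In particular $\sll_m$ and the $\ve_i$ span a vector space of linear logarithmic fields of dimension $m^2-1+n$.

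\begin{lemma}\label{count}
If every column is used, then $\Der(H)$ contains no nonzero constant field. If in addition $H$ is free, then $|H|\ge n$.
\end{lemma}
\Proof A constant field tangent to $\Delta_I$ annihilates it, for reasons of degree. The partial derivatives of a generic determinant are linearly independent over $\CC$, so $\xi_i=0$ for all $i\in I$. This proves the first statement. If $H$ is free, its $mn$ exponents are therefore positive, and they add up to $m|H|$.\eop

The bound is attained in the following case.

\begin{proposition}[{Buchweitz--Mond, \cite[Proposition 7.4]{bm}}]\label{lfd}
The product of all the maximal minors of a generic $m\times(m+1)$ matrix is free, with all exponents equal to $1$.\eop
\end{proposition}

In this case the linear fields listed above are $m(m+1)$ in number, so they form a basis.

If $f'$ and $f''$ involve disjoint sets of variables, then $\Der(-\log f'f'')$ is the direct sum of the modules obtained from $\Der(-\log f')$ and $\Der(-\log f'')$ by extension of scalars. Thus $f'f''$ is free if and only if both factors are, and each variable that does not occur contributes an exponent $0$.

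From now until the end of Section \ref{glue} we take $m=2$. We write $[u,v]=\det(u,v)$ and $p_{ij}=[v_i,v_j]$, and we identify $H$ with a simple graph $G$ on $\{1,\dots,n\}$. A field $\xi$ is tangent to $p_{ij}$ when
\begin{equation}\label{tangent}
[\xi_i,v_j]+[v_i,\xi_j]\equiv0 \pmod{p_{ij}}.
\end{equation}
It is enough to test this at points where $v_j=\lambda v_i$, since these are dense in the hypersurface $p_{ij}=0$. We denote by $N(i)$ the set of neighbours of $i$ and by $d_i$ its cardinality. A {\em leaf\/} is a vertex with $d_i=1$.

The case $m=2$ of Proposition \ref{lfd}, after extension of scalars, says that on a triangle every logarithmic field is given by a single matrix.

\begin{corollary}\label{three}
Let $T$ be a triangle of $G$ and $\xi\in\Der(G)$. There are unique $M\in\sll_2\otimes R$ and $c_i\in R$ such that $\xi_i=Mv_i+c_iv_i$ for the three vertices $i\in T$.\eop
\end{corollary}

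By uniqueness, $M$ is homogeneous of degree $\deg\xi-1$ when $\xi$ is homogeneous, and the map $\xi\mapsto M$ is $\Sl_2$-equivariant.

\section{Two obstructions to freeness}\label{obs}

On the open set where the first coordinates of all columns are nonzero, $f_G$ is a unit times the equation of the graphic arrangement in the slopes of the columns. This accounts for Yim's necessary condition.

\begin{proposition}[{\cite[Theorem 3.5]{yim}}]\label{chordal}
If $G$ is free, then it is chordal.\eop
\end{proposition}

Two further obstructions appear where a pair of columns vanishes. To study them, let $K$ be the field of rational functions in the entries of $v_3,\dots,v_n$, and set
$$S=K[v_1,v_2],\qquad D=S\otimes_R\Der(G).$$
The ring $S$ is a localisation of $R$ and a polynomial ring in four variables over $K$. The module $D$ consists of the $\xi\in(S\otimes U)^n$ that satisfy (\ref{tangent}) for the edges meeting $\{1,2\}$, since the other minors are units in $S$.

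\begin{proposition}\label{bridge}
Suppose that some edge of $G$ lies in no triangle, and that neither of its ends is a leaf. Then $G$ is not free.
\end{proposition}
\Proof Let the edge be $12$. Grade $R$ by $\ZZ^n$, using the degree in each column, and say that a field has {\em weight\/} $\alpha\in\ZZ^n$ if it raises multidegrees by $\alpha$. Suppose that $\Der(G)$ is free. It then has a basis of $2n$ fields, each with a weight. Their determinant is a constant multiple of $f_G$, so their weights satisfy
\begin{equation}\label{sum}
\sum(\alpha_1+\alpha_2)=(d_1-2)+(d_2-2).
\end{equation}

A nonzero logarithmic field cannot have $\alpha_1<0$. Such a field would have $\xi_j=0$ for $j\neq1$, and $\xi_1$ would not involve $v_1$. Condition (\ref{tangent}) would give $[\xi_1,v_j]=0$ for all $j\in N(1)$, and hence $\xi_1=0$ because $d_1\ge2$. Likewise $\alpha_2\ge0$. Consequently the basis elements with $\alpha_1=\alpha_2=0$ form a $K$-basis of the part $D_{0,0}$ of $D$ which preserves the degrees in $v_1$ and $v_2$.

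An element of $D_{0,0}$ has $\xi_1=M_1v_1$ and $\xi_2=M_2v_2$ for matrices $M_1,M_2$ over $K$, and $\xi_j\in K\otimes U$ for $j\ge3$. Tangency to $p_{12}$ gives $[(M_1-M_2)v_1,v_1]=0$, so $M_1-M_2$ is a scalar. For $i\in\{1,2\}$ and $j\in N(i)\setminus\{1,2\}$, setting $v_i=v_j$ in (\ref{tangent}) gives $\xi_j\in M_iv_j+Kv_j$. As $12$ lies in no triangle, this restricts $d_1+d_2-2$ distinct components $\xi_j$. Hence
$$\dim_KD_{0,0}\le 5+2(n-2)-(d_1+d_2-2)=2n-(d_1+d_2-3).$$
At least $d_1+d_2-3$ basis elements therefore have $\alpha_1+\alpha_2\ge1$, contradicting (\ref{sum}).\eop

The second obstruction arises because four common neighbours of two vertices have a cross-ratio, and this same modulus is seen from both vertices.

\begin{proposition}\label{four}
If two non-adjacent vertices of $G$ have at least four common neighbours, then $G$ is not free.
\end{proposition}
\Proof Let the vertices be $1$ and $2$, and let $t\ge4$ be the number of their common neighbours. For $i=1,2$ put $S_i=K[v_i]$, and consider the map of graded $S_i$-modules
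$$\varphi_i:S_i\otimes U\longrightarrow\bigoplus_{j\in N(i)}S_i/(p_{ij}),\qquad \eta\longmapsto\bigl([\eta,v_j]\bigr)_j .$$
Its image is a submodule of a module of positive depth, so has projective dimension at most one. Thus $\ker\varphi_i$ is free.

Identify $S_i/(p_{ij})$ with $K[\lambda]$ by substituting $v_i=\lambda v_j$. If $\eta$ has degree $e$, then $\varphi_i(\eta)=(\lambda^eq(v_j))_j$, where $q(u)=[\eta(u),u]$. Every binary form $q$ of degree $e+1$ arises in this way. The cokernel of $\varphi_i$ in degree $e$ is therefore
$$K^{N(i)}\big/\bigl\{(q(v_j))_j:\deg q=e+1\bigr\},$$
which has dimension $\max(0,d_i-e-2)$. Let $Q_i$ be the part of the cokernel in degrees $e\ge1$. It has finite length.

Let $\Theta$ be the free $S$-module of tuples $(\xi_3,\dots,\xi_n)$. Sending such a tuple to the class of $([v_i,\xi_j])_{j\in N(i)}$ defines a map
$$\psi_i:\Theta\longrightarrow S\otimes_{S_i}Q_i .$$
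It is surjective, since for $\xi_j\in K\otimes U$ the $j$-th entry is $\lambda[v_j,\xi_j]$. By (\ref{tangent}), the tuple can be completed to an element of $D$ exactly when both $\psi_1$ and $\psi_2$ vanish on it. Put $Q=\bigoplus_i S\otimes_{S_i}Q_i$, and let $Z$, $B$ and $C$ be the kernel, image and cokernel of $(\psi_1,\psi_2):\Theta\to Q$. We obtain exact sequences
\begin{equation}\label{seqs}
0\to F\to D\to Z\to0,\qquad 0\to Z\to\Theta\to B\to0,\qquad 0\to B\to Q\to C\to 0,
\end{equation}
in which $F=\bigoplus_iS\otimes_{S_i}\ker\varphi_i$ is free.

Since each $\psi_i$ is onto, $C$ is a quotient of each summand of $Q$. It is thus annihilated by a power of the ideal $\mm\subset S$ generated by the entries of $v_1$ and $v_2$. Moreover $C\ne0$. Indeed, the degree one part of $Q$ has dimension $d_1+d_2-6$. The degree one part of $B$ is a quotient of $K^{N(1)\cup N(2)}$ in which the values of all quadratic forms are killed, so its dimension is at most $d_1+d_2-t-3<d_1+d_2-6$.

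On $S\otimes_{S_1}Q_1$ the two entries of $v_2$ form a regular sequence, and symmetrically for the other summand. Hence $H^0_\mm(Q)=H^1_\mm(Q)=0$. Free $S$-modules have local cohomology only in degree $4$, so (\ref{seqs}) yields
$$H^2_\mm(D)\cong H^2_\mm(Z)\cong H^1_\mm(B)\cong C\ne0 .$$
Thus $D$ is not free, and neither is $\Der(G)$.\eop

\section{Gluing cliques}\label{glue}

We now construct bases, one clique at a time. Let $G'$ be a graph, and let $\Sigma$ be a nonempty subset of a triangle $T$ of $G'$. Let $G$ be the union of $G'$ and a complete graph whose vertex set meets that of $G'$ exactly in $\Sigma$. Label the vertices of this complete graph $1,\dots,c$, with $\Sigma=\{1,\dots,s\}$ and $s<c$. We say that $G$ is obtained by {\em attaching a $c$-clique along $s$ vertices\/}. The case $(c,s)=(2,1)$ is that of attaching a leaf.

\begin{proposition}\label{attach}
If $G'$ is free, then so is $G$. Its exponents are those of $G'$, together with $c-s$ exponents equal to $1$ and the degrees of the following fields. All components that are not specified are zero.
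\begin{enumerate}
\item[\rm(a)] If $c=2$, the field of degree $1$ with $\xi_2=v_1$.
\item[\rm(b)] If $c\ge3$ and $s=1$, the two fields of degree $2$ with $\xi_j=p_{1j}w$ for $2\le j\le c$, where $w$ runs through a basis of $U$.
\item[\rm(c)] If $s=2$, the field of degree $3$ with $\xi_j=p_{1j}v_2$ for $3\le j\le c$.
\item[\rm(d)] If $c\ge4$, the $c-3$ fields $\theta_w$ of degree $c+1$ with components
$$\xi_j=\Bigl(\prod_{4\le l\le c,\ l\ne j}[w,v_l]\Bigr)\,p_{1j}\,p_{2j}\,v_3\qquad(4\le j\le c),$$
where $w$ runs through pairwise independent nonzero vectors $w_4,\dots,w_c\in U$.
\end{enumerate}
\end{proposition}
\Proof Take a homogeneous basis of $\Der(G')$. For each member $\xi$, let $M$ be the matrix given by Corollary \ref{three} on $T$, and extend $\xi$ by putting $\xi_j=Mv_j$ for $s<j\le c$. On the new clique the extended field differs from the field defined by $M$ only by multiples of Euler fields. It thus lies in $\Der(G)$, and its degree is unchanged. We claim that these extensions, the Euler fields $\ve_{s+1},\dots,\ve_c$, and the fields (a)--(d) form a basis.

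The fields (a)--(d) vanish on the vertices of $G'$, so only the edges of the new clique need checking. Field (a) annihilates $p_{12}$. On the clique, the fields (b) are defined by the matrices $u\mapsto[v_1,u]w$, and field (c) is the one defined by $u\mapsto[v_1,u]v_2$, minus $p_{12}\ve_2$. For $j\ge4$, the field $\theta_w$ is visibly tangent to $p_{1j}$ and $p_{2j}$, and it annihilates $p_{3j}$. Now let $i,j\ge4$ and $v_j=\lambda v_i$. The product in brackets for the index $i$ is then $\lambda$ times that for $j$, while $p_{1j}p_{2j}=\lambda^2p_{1i}p_{2i}$. Hence $\xi_j=\lambda\xi_i$, and (\ref{tangent}) holds.

Divide the vertices into three groups: those of $G'$, the new vertices $j\le3$, and the new vertices $j\ge4$. The coefficient matrix of our fields is block triangular for this division, with square diagonal blocks. The first block is nonsingular by hypothesis. Up to a nonzero constant, the second has determinant $p_{12}$ in case (a), $p_{12}p_{13}p_{23}$ in case (b) and $p_{13}p_{23}$ in case (c). The third has determinant
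$$\pm\prod_{j=4}^c p_{1j}p_{2j}p_{3j}\cdot\det\Bigl(\prod_{4\le l\le c,\ l\ne j}[w_a,v_l]\Bigr)_{4\le a,j\le c}.$$
The last matrix becomes diagonal and invertible on setting $v_l=w_l$. So our fields are independent over $R$.

It remains to add degrees. For $c=2$ the two new fields contribute $2$. For $c\ge3$ and $s=1,2,3$ the new fields contribute
$$(c-s)+(c-3)(c+1)+\begin{cases}4\\3\\0\end{cases}=\quad c(c-1)-s(s-1).$$
In every case this is twice the number of new edges, and Proposition \ref{saito} applies.\eop

We recall the structure of chordal graphs; see \cite{blair}. The maximal cliques of a connected chordal graph can be ordered as $C_1,\dots,C_h$ so that for each $k\ge2$ the set
$$\Sigma_k=C_k\cap(C_1\cup\dots\cup C_{k-1})$$
is nonempty and contained in one earlier clique. Removing any $\Sigma_k$ disconnects the graph. We write $\sigma_s$ for the number of indices $k\ge2$ with $|\Sigma_k|=s$. A connected chordal graph with at least three vertices is thus $2$-connected exactly when $\sigma_1=0$.

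\begin{theorem}\label{main}
The polynomial $f_G$ defines a free divisor if and only if
\begin{enumerate}
\item[\rm(i)] $G$ is chordal,
\item[\rm(ii)] any two non-adjacent vertices have at most three common neighbours, and
\item[\rm(iii)] every edge either lies in a triangle or joins a leaf to a vertex of a triangle.
\end{enumerate}
Suppose that these conditions hold and that $G$ is connected, with $n\ge2$ vertices and $\ell$ leaves. Let $C_k$ and $\sigma_s$ refer to the graph $G^\circ$ obtained by deleting the leaves. Then the exponents are
$$1\ \ (n+\ell+3\text{ times}),\qquad 2\ \ (2\sigma_1\text{ times}),\qquad 3\ \ (\sigma_2\text{ times}),$$
and, for each $k$, the number $|C_k|+1$ repeated $|C_k|-3$ times.
\end{theorem}
\Proof We may assume that $G$ is connected and has an edge.

Let $G$ be free. Propositions \ref{chordal} and \ref{four} give (i) and (ii). By Proposition \ref{bridge}, an edge which lies in no triangle joins a leaf to some vertex $i$. Suppose that $i$ lies in no triangle. Then every edge at $i$ has a leaf as one of its ends, so $G$ is a star. A star has only $n-1$ edges, contrary to Lemma \ref{count}. This proves (iii).

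Conversely, assume (i)--(iii). Then $G^\circ$ is connected and chordal, and its maximal cliques have at least three vertices. Two distinct maximal cliques contain a pair of non-adjacent vertices, one from each, and both are adjacent to all of the intersection. So $|\Sigma_k|\le3$ by (ii), and $\Sigma_k$ lies in a triangle of an earlier clique.

Start from a triangle in $C_1$, which is free by Proposition \ref{lfd}. If $C_1$ is larger, attach it along this triangle. Then attach $C_2,\dots,C_h$ in order, and finally attach the leaves, as (iii) permits. Proposition \ref{attach} shows that $G$ is free with the stated exponents.\eop

In a chordal graph the common neighbours of two non-adjacent vertices form a clique. Given (i), condition (ii) therefore says that $K_6$ minus an edge is not an induced subgraph.

For the next section we need to know how $\Sl_2$ acts on the generators. Let $R_+$ be the ideal generated by the variables.

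\begin{corollary}\label{rep}
Let $G$ be connected and free, with $n\ge2$. As a representation of $\Sl_2$, the space $\Der(G)/R_+\Der(G)$ is the sum of a trivial representation and
$$\sll_2\ \oplus\ U^{\oplus\sigma_1}\ \oplus\bigoplus_{|C_k|\ge5}\Sym^{|C_k|-4}U .$$
\end{corollary}
\Proof The extension of fields in Proposition \ref{attach} is equivariant. The Euler fields and the fields (a) and (c) are invariant, and the fields (b) span a copy of $U$. The map $w\mapsto\theta_w$ is equivariant and homogeneous of degree $c-4$, so the span of all the $\theta_w$ is a quotient of $\Sym^{c-4}U$. It contains the $c-3$ independent fields (d), which consequently span a copy of $\Sym^{c-4}U$.\eop

\section{Passing to the Grassmannian}\label{grass}

Now let $2\le m\le n-2$. The maximal minors generate the ring of invariants $A=R^{\Sl_m}$, the homogeneous coordinate ring of the Grassmannian. It is a normal domain of dimension $m(n-m)+1$, and we grade it by giving the minors degree $1$. Set
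$$T(H)=\{\delta\in\Der_\CC(A):\delta(\Delta_I)\in\Delta_IA\text{ for all }I\in H\},$$
and say that $\delta$ has {\em weight\/} $e$ if it raises degrees in $A$ by $e$. Comparing logarithmic fields across a quotient map is a method of Buchweitz and Pike \cite{bp}, who applied it to castling. We need a version for the singular quotient $\Spec A$.

Let $X$ be the set of matrices of rank $m$, and let $Y$ be the complement of the vertex in $\Spec A$. The map $\pi:X\to Y$ is a principal $\Sl_m$-bundle, so the tangent sheaves fit into an exact sequence
$$0\to\sll_m\otimes\OO_X\to\Theta_X\to\pi^*\Theta_Y\to0.$$
Logarithmic fields form the kernel of $\Theta_X\to\bigoplus_{I\in H}\OO_X/(\Delta_I)$, and this map factors through $\pi^*\Theta_Y$. Since $\pi$ is flat, its kernel there is $\pi^*\mathcal T$, where $\mathcal T$ is the sheaf on $Y$ defined by $T(H)$. The complement of $X$ has codimension $n-m+1\ge3$, so functions on $X$ are polynomials and $H^1(X,\OO_X)=0$. We obtain a graded, $\Sl_m$-equivariant exact sequence
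\begin{equation}\label{descent}
0\to\sll_m\otimes R\to\Der(H)\to E(H)\to0,\qquad E(H)=\Gamma(X,\pi^*\mathcal T).
\end{equation}
The invariants of $E(H)$ are $\Gamma(Y,\mathcal T)$, and this equals $T(H)$ because $A$ is normal.

\begin{lemma}\label{lift}
{\rm(a)} If $T(H)$ has a homogeneous $A$-basis with weights $e_k$, then $H$ is free. Its exponents are $1$, taken $m^2-1$ times, and the numbers $me_k+1$.

{\rm(b)} Suppose that $H$ is free and every column is used. Then $W=E(H)/R_+E(H)$ is a representation of $\Sl_m$ of dimension $m(n-m)+1$, whose invariants have dimension at least $n$, and
$$\Der(H)/R_+\Der(H)\cong\sll_m\oplus W.$$
The module $T(H)$ is free over $A$ if and only if $\Sl_m$ acts trivially on $W$.
\end{lemma}
\Proof If $T(H)$ is free, then $E(H)=R\otimes_AT(H)$. The sequence (\ref{descent}) then splits, which gives (a), and $W$ is a trivial representation.

Under the hypotheses of (b) there are no constant logarithmic fields, by Lemma \ref{count}. Linear logarithmic fields that are independent over $\CC$ are then part of a basis of $\Der(H)$. We apply this to $\ve_1,\dots,\ve_n$ together with a basis of $\sll_m$. It follows that $E(H)$ is free of rank $mn-m^2+1$, that the displayed isomorphism holds, and that the $\ve_i$ give $n$ independent invariants in $W$. A graded equivariant section of $E(H)\to W$ identifies $E(H)$ with $R\otimes W$. If the action on $W$ is trivial, taking invariants gives $T(H)=A\otimes W$.\eop

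The rings $A$ for the sizes $m\times n$ and $(n-m)\times n$ are isomorphic, by an isomorphism which takes each minor to the minor with complementary index set, up to sign. Hence $T(H)$ does not change when all members of $H$ are replaced by their complements. This lets us settle the case $m=n-2$.

\begin{theorem}\label{cotwo}
Let $n\ge5$, let $G$ be a graph on $\{1,\dots,n\}$ with at least one edge, and let $H$ consist of the complements of the edges of $G$. The product $f_H$ of maximal minors of the generic $(n-2)\times n$ matrix is free if and only if either
\begin{enumerate}
\item[\rm(i)] $G$ is a star with $n-1$ edges, or
\item[\rm(ii)] $G$ is obtained from a $2$-connected chordal graph, with at least three vertices and containing no $K_5$, by attaching $\ell\ge0$ leaves to its vertices.
\end{enumerate}
\end{theorem}
\Proof Put $m=n-2\ge3$. Suppose first that some vertex lies on every edge, so that its column is not used. If $G$ has one edge, then exactly $m$ columns are used, and otherwise exactly $m+1$. Discard the unused columns. Lemma \ref{count} and Proposition \ref{lfd} show that $H$ is free precisely when $|H|=m+1$, which is case (i).

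Suppose from now on that every column is used. If $H$ is free, then the nontrivial summands of the representation $W$ in Lemma \ref{lift}(b) have total dimension at most
$$(2m+1)-n=m-1.$$
A nontrivial representation of $\Sl_m$ has dimension at least $m$, so $W$ is trivial and $T(H)$ is free. Together with Lemma \ref{lift}(a), this shows that $H$ is free if and only if $T(H)\cong T(G)$ is free.

If $T(G)$ is free, then Lemma \ref{lift}(a), applied to $2\times n$ matrices, shows that $G$ is free with odd exponents. In particular $G$ has no isolated vertex. By Lemma \ref{lift}(b), the only nontrivial summand of $\Der(G)/R_+\Der(G)$ is one copy of $\sll_2$. Apply Corollary \ref{rep} to each component of $G$. It shows that $G$ is connected, that $\sigma_1=0$, and that there is no clique with five vertices. So $G$ is as in (ii).

Conversely, a graph as in (ii) satisfies the conditions of Theorem \ref{main}, because in a $2$-connected chordal graph every edge lies in a triangle. Corollary \ref{rep} and Lemma \ref{lift}(b) then show that $T(G)$ is free.\eop

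In case (ii), if $G$ has $\kappa$ cliques with four vertices, the exponents of $H$ are $1$, $m+1$ and $2m+1$, with multiplicities $m^2-1+n+\ell$, $\sigma_2$ and $\kappa$.

\section{Weakly separated minors}\label{cluster}

Theorem \ref{main} applies to the graph formed by the sides and diagonals of a triangulated $n$-gon. These graphs have an analogue for every $m$. Following Leclerc and Zelevinsky \cite{lz}, call two $m$-subsets $I,J$ {\em weakly separated\/} if there are no $a,b,c,d$ in cyclic order with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. We keep the assumption $2\le m\le n-2$, and put
$$N=m(n-m)+1,\qquad r=N-n=(m-1)(n-m-1).$$

Scott \cite{scott} showed that $A$ is a cluster algebra whose frozen variables, which are not inverted, are the $n$ minors on cyclically consecutive columns. By Oh, Postnikov and Speyer \cite{ops}, a collection $\mathcal C$ of pairwise weakly separated $m$-subsets that is maximal under inclusion has $N$ members, and its minors $x_1,\dots,x_N$ form a seed. We number them so that $x_1,\dots,x_r$ are mutable. We use the following consequences.

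\begin{enumerate}
\item[(C1)] There are vectors $b^1,\dots,b^r\in\ZZ^N$, the columns of the exchange matrix, with $b^k_k=0$, such that for $k\le r$ the {\em mutation\/}
$$x_k'=P_k/x_k,\qquad P_k=\prod_{b^k_i>0}x_i^{b^k_i}+\prod_{b^k_i<0}x_i^{-b^k_i},$$
belongs to $A$.
\item[(C2)] The ring $A$ is contained in $L_0=\CC[x_1^{\pm1},\dots,x_r^{\pm1},x_{r+1},\dots,x_N]$. For $1\le k\le r$ it is also contained in the ring $L_k$ obtained from $L_0$ by replacing $x_k$ with $x_k'$. This is the Laurent phenomenon, with no frozen variables in denominators \cite[\S3.3]{fwz}.
\item[(C3)] The vectors $b^1,\dots,b^r$ are linearly independent.
\end{enumerate}

To see (C3), recall that mutation preserves the rank of the exchange matrix \cite[Lemma 3.2]{bfz}. It therefore suffices to inspect the rectangles seed \cite[\S6.7]{fwz}, which consists of the interval $[1,m]$ and the sets
\begin{equation}\label{rect}
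I_{ij}=[1,m-i]\cup[m-i+j+1,m+j],\qquad 1\le i\le m,\quad 1\le j\le n-m.
\end{equation}
Here $I_{ij}$ is mutable when $i<m$ and $j<n-m$. Its column has entry $\pm1$ in the row of $I_{i+1,j+1}$, and entry $0$ in every other row $I_{ab}$ with $a+b\ge i+j+2$. So the rows $I_{i+1,j+1}$ form an invertible triangular submatrix.

\begin{lemma}\label{intersect}
One has $A=L_0\cap L_1\cap\dots\cap L_r$.
\end{lemma}
\Proof This is the standard codimension two argument; compare \cite{bfz}. By (C2), each $L_k$ is a localisation of $A$. As $A$ is normal, it is enough to show that every prime of height one survives in one of these localisations. A prime containing none of $x_1,\dots,x_r$ survives in $L_0$.

Each minor is prime in $R$, and hence in $A$, so the remaining primes of height one are the $x_kA$ with $k\le r$. The ideal $x_kA$ contains no other $x_i$. If it contained $x_k'$, then $x_k$, and with it $P_k$, would be a unit of $L_k$. This is impossible, since $b^k\ne0$ and so $P_k$ is a sum of two distinct monomials. Thus $x_kA$ survives in $L_k$.\eop

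Some of the mutations $x_k'$ may again be minors. This happens whenever the exchange relation is a three-term Pl\"ucker relation. For $m=2$ it always happens, and the mutations are the flips of the diagonals.

\begin{theorem}\label{ws}
Let $\mathcal C$ be a maximal weakly separated collection. Let $J\subseteq\{1,\dots,r\}$ be any set, possibly empty, of indices $k$ for which $x_k'$ is a minor. Then
$$f=x_1\cdots x_N\prod_{k\in J}x_k'$$
defines a free divisor in the space of $m\times n$ matrices. Its exponents are $1$, $m+1$ and $2m+1$, with multiplicities $m^2+n-1$, $r-|J|$ and $|J|$.
\end{theorem}
\Proof The factors of $f$ are distinct minors, as their expressions in $L_0$ show. Thus $f=f_H$ for a set $H$ with $N+|J|$ members.

For $a\in\CC^N$, let $\partial_a$ be the derivation of the fraction field of $A$ with $\partial_a(x_i)=a_ix_i$. It preserves $L_0$. If $a\cdot b^k=0$, the two monomials of $P_k$ are eigenvectors of $\partial_a$ with the same eigenvalue. In that case $x_k'$ is an eigenvector too, and $\partial_a$ preserves $L_k$. For arbitrary $a$ we have
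\begin{equation}\label{pole}
x_k\,\partial_a(x_k')=\partial_a(P_k)-a_kP_k\in A,
\end{equation}
so $x_k\partial_a$ always preserves $L_k$.

By (C3) there is a basis $a^1,\dots,a^N$ of $\CC^N$ such that $a^j\cdot b^k=0$ whenever $j\ne k$. Define
$$\delta_j=\begin{cases}
x_jx_j'\,\partial_{a^j}&\text{if }j\in J,\\
x_j\,\partial_{a^j}&\text{if }j\le r,\ j\notin J,\\
\partial_{a^j}&\text{if }j>r.
\end{cases}$$
Each $\delta_j$ preserves all of $L_0,\dots,L_r$, and so preserves $A$ by Lemma \ref{intersect}. Clearly $\delta_j(x_i)\in x_iA$. For $k\in J$ we also have $\delta_j(x_k')\in x_k'A$: when $j\ne k$ because $x_k'$ is an eigenvector of $\partial_{a^j}$, and when $j=k$ by (\ref{pole}). Thus $\delta_1,\dots,\delta_N$ lie in $T(H)$. They are independent over $A$, and their weights in the three cases are $2$, $1$ and $0$.

Lift the $\delta_j$ to homogeneous elements of $\Der(H)$ by means of (\ref{descent}), and adjoin a basis of $\sll_m$. We obtain $N+m^2-1=mn$ logarithmic fields, independent over $R$, with the degrees stated in the theorem. These degrees add up to
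$$mn+m(r+|J|)=m(N+|J|)=\deg f,$$
and Proposition \ref{saito} finishes the proof.\eop

\section{Examples}

\begin{example}
The table applies Theorems \ref{main} and \ref{cotwo} to some small graphs. A superscript denotes the multiplicity of an exponent. The last column concerns the complementary minors, when $n\ge5$.
$$
\begin{array}{|l|c|c|}
\hline
\text{Graph}&\text{Exponents for }2\times n&\text{Free for }(n-2)\times n\\
\hline
\text{triangle with }n-3\text{ leaves}&1^{2n}&\text{yes}\\
\text{triangulated }n\text{-gon}&1^{n+3},\ 3^{n-3}&\text{yes}\\
\text{two triangles sharing a vertex}&1^{8},\ 2^{2}&\text{no}\\
\text{two triangles joined by a bridge}&\text{not free}&\text{no}\\
K_n,\ n\ge3&1^{n+3},\ (n+1)^{n-3}&\text{no}\\
K_5\text{ minus an edge}&1^{8},\ 5^{2}&\text{yes}\\
K_6\text{ minus an edge}&\text{not free}&\text{no}\\
\text{star with }n-1\text{ edges}&\text{not free}&\text{yes}\\
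\hline
\end{array}
$$
The row for $K_n$ recovers Yim's theorem. By Theorem \ref{main}, the first row contains all connected graphs for which every exponent is $1$.
\end{example}

\begin{example}\label{pd}
Join each of $t\ge2$ pairwise non-adjacent vertices $1,\dots,t$ to all the vertices of a $K_4$. The resulting graph $G$ is chordal and $4$-connected. Repeat the construction in the proof of Proposition \ref{four}, with $K$ the field of rational functions in the four columns of the $K_4$ and with $S=K[v_1,\dots,v_t]$. Each $Q_i$ is now one-dimensional over $K$. All the maps $\psi_i$ factor through one and the same surjection $\Theta\to S$, followed by reduction modulo the ideal $\mm_i$ generated by the entries of $v_i$. Therefore
$$Z\cong S^{7}\oplus(\mm_1\cap\dots\cap\mm_t).$$
This intersection is the tensor product over $K$ of the homogeneous maximal ideals of the rings $K[v_i]$, so it has projective dimension $t$. The first sequence in (\ref{seqs}) shows that $D$ has projective dimension $t$ as well. Hence the projective dimension of $\Der(G)$ is at least $t$.
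\end{example}

\begin{example}
A minor of a generic $p\times q$ matrix, with $p,q\ge2$, is {\em initial\/} if its rows are consecutive, its columns are consecutive, and it meets the first row or the first column. The product of the $pq$ initial minors is a free divisor.

To see this, apply Theorem \ref{ws} to the seed (\ref{rect}) with $m=p$ and $n=p+q$. The open set where the first $p$ columns are independent is the product of $\Gl_p$ and the space of $p\times q$ matrices. Once the order of the rows is reversed, the $\Delta_{I_{ij}}$ become the initial minors of the second factor, up to units. The module of logarithmic fields of their product is thus projective, and it is free because it is graded.
\end{example}

\end{document}
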